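\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aks}{\mathcal A_{k,s}}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 11B30; Secondary 11B05, 11B75}
\keywords{S\'ark\"ozy's theorem, intersective polynomials, polynomial progressions, lower bounds}

\begin{document}
\title[The degree in the Furstenberg--S\'ark\"ozy theorem]{The power saving in the Furstenberg--S\'ark\"ozy theorem for polynomials of degree $k$ is not of order $1/k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $k$ we give an intersective polynomial $h\in\Z[x]$ of degree $k$, and sets $A\subset[N]$ with $|A|\gg_k N^{1-k^{-3/2+o(1)}}$ whose difference sets contain no value of $h$. The best power saving valid for all polynomials of degree $k$ is therefore smaller, by a power of $k$, than the saving $1/k$ suggested by the greedy construction. For polynomials in $n$ variables, $3/2$ improves to $2-\frac1{n+1}$. We also give polynomials in many variables for which the true saving is $k^{-2+o(1)}$, proving both the upper and the lower bound. Finally, we construct sets of size $\gg_k N^{1-k^{-2+o(1)}}$ with no progression $x,x+y,x+y^2,\dots,x+y^k$.
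\end{abstract}
\maketitle

\section{Introduction}

For $F\subset\Z$, let $D(F,N)$ be the largest size of a set $A\subset[N]$ such that $A-A$ contains no nonzero element of $F$. For $P\in\Z[x_1,\dots,x_n]$, write $D(P,N)=D(P(\Z^n),N)$. Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy} proved that $D(x^2,N)=o(N)$, and Kamae and Mend\`es France \cite{KMF} extended this to all \textit{intersective}\footnote{A polynomial with integer coefficients is intersective if it has a zero modulo every positive integer, or equivalently a zero with coordinates in $\Z_\ell$ for every prime $\ell$.} polynomials in one variable. After the quasipolynomial bound of Green and Sawhney \cite{GS}, power savings have now appeared. Kalogirou, Lott, Magyar and Singha Roy \cite{KLMS} considered
\[
\Aks=\{a_1^k+\dots+a_s^k:\ a_1,\dots,a_s\in\N\},
\]
and showed that $D(\Aks,N)\ll_{k,s,\eps} N^{1-s/(k^2(k-1))+\eps}$ for odd $k>5$ and even $s<k$. Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} treated the cubes. Preprints of OpenAI \cite{OAIsq,OAIpoly} give a power saving for the squares and, more generally, an exponent $c_k>0$ depending only on $k$ such that
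\begin{equation}\label{eq:upper}
D(h,N)\ll_h N^{1-c_k}\qquad\text{for every intersective $h\in\Z[x]$ of degree $k$.}
\end{equation}

The next question is how the saving depends on the degree. The benchmark is the greedy algorithm, which gives $D(h,N)\gg_h N^{1-1/k}$. The known refinements of it have a similar form. Ruzsa \cite{Ruzsa} proved that
\begin{equation}\label{eq:Ruzsa}
D(x^k,N)\gg_q N^{1-\frac1k\left(1-\frac{\log|R|}{\log q}\right)}
\end{equation}
whenever $q$ is squarefree and no two distinct elements of $R\subset\Z/q\Z$ differ by a $k$-th power. For a prime $q\equiv1\pmod{2k}$ one can take $|R|\ge k$, which at best makes the loss in the exponent of order $1/(k\log k)$. Younis \cite{Younis} extended \eqref{eq:Ruzsa} to further polynomials and configurations, and Krachun \cite{Krachun} recently improved the exponent for squares. To our knowledge, all earlier examples are consistent with $c_k=k^{-1+o(1)}$ in \eqref{eq:upper}. One might thus expect the higher powers of $k$ in bounds like that of \cite{KLMS} to reflect only our limited knowledge of Weyl sums.

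For general polynomials this expectation is false.

\begin{thm}\label{thm:one}
For every sufficiently large $k$ there is an intersective polynomial $h\in\Z[x]$ of degree $k$, with positive leading coefficient, such that for all $N\in\N$,
\[
D(h,N)\gg_k N^{1-\gamma_k},\qquad\text{where}\quad \gamma_k=\Bigl(\frac12+o(1)\Bigr)\frac{\sqrt{\log k}}{k^{3/2}}.
\]
In particular, any exponent admissible in \eqref{eq:upper} satisfies $c_k\le k^{-3/2+o(1)}$.
\end{thm}

Adding variables usually enlarges the value set and weakens the greedy bound. Nevertheless, our construction gets stronger as the number of variables grows.

\begin{thm}\label{thm:several}
Fix $n\in\N$. For every sufficiently large $k$ there is an intersective polynomial $P\in\Z[x_1,\dots,x_n]$ of degree $k$ such that for all $N\in\N$,
\[
D(P,N)\gg_{k,n} N^{1-\gamma},\qquad\text{where}\quad \gamma\ll_n\frac1k\Bigl(\frac{\log k}{k}\Bigr)^{\frac n{n+1}}.
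\]
\end{thm}

If the number of variables may depend on $k$, then we can also prove an upper bound, which determines the saving up to one logarithm.

\begin{thm}\label{thm:sharp}
There are absolute constants $c,C>0$ such that, for infinitely many $k$, there is an intersective polynomial $P$ of degree $k$ in several variables satisfying
\[
N^{1-C(\log k)^4/k^2}\ll_k D(P,N)\ll_k N^{1-c(\log k)^3/k^2}\qquad(N\in\N).
\]
\end{thm}

These polynomials are built for the purpose, but the same phenomenon occurs for the standard polynomial progression with distinct degrees. There the greedy algorithm, applied to the $k$-th powers, again gives $N^{1-1/k}$.

\begin{thm}\label{thm:prog}
There is an absolute constant $C$ such that, for all sufficiently large $k$ and all $N\in\N$, there is a set $A\subset[N]$ with
\[
|A|\gg_k N^{1-C(\log k)^2/k^2}
\]
for which no integer $y\ne0$ satisfies $\{y,y^2,\dots,y^k\}\subset A-A$. In particular, $A$ contains no progression $x,x+y,x+y^2,\dots,x+y^k$ with $y\neq0$.
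\end{thm}

For pure powers and their sums, we gain a smaller factor over the greedy bound $N^{1-s/k}$. Let $\omega^*(k)$ be the number of primes $p$ with $p-1\mid k$.

\begin{thm}\label{thm:powers}
If $k,s\in\N$ and $\omega^*(k)\ge4s$, then $D(\Aks,N)\gg_{k,s}N^{1-12s/(k\,\omega^*(k))}$ for all $N\in\N$.
\end{thm}

Adleman, Pomerance and Rumely \cite[Proposition 10]{APR} showed that $\omega^*(k)\ge k^{c/\log\log k}$ for some absolute $c>0$ and infinitely many $k$. Along these $k$, the saving for the $k$-th powers themselves is eventually smaller than $1/(k(\log k)^B)$, for every fixed $B$. Theorem \ref{thm:powers} says nothing for odd $k$, which is the case studied in \cite{KLMS}.

Here is the idea behind Theorem \ref{thm:one}. Let $M$ be the product of the primes $p\le z$, and put
\[
h(x)=\prod_{p\le z}\Bigl(\frac Mp\,x+1\Bigr)^{p-1}.
\]
For a given $p\le z$, all factors but one are congruent to $1$ modulo $p$. By Fermat's little theorem, the lowest nonzero base-$p$ digit of $h(x)$ is therefore equal to $1$, and it sits in a position $(p-1)j$ for some $j\ge0$. Call this position \textit{level} $j$. At the lowest level which occurs for any of the primes, adding $h(x)$ to an integer raises some digits by $1$ and leaves the others alone, unless there is a carry. So a single constraint on the sum of these digits, taken over all $p\le z$, excludes $h(x)$ as a difference. Each level costs a factor $O(z)$ in density, but it reduces the number of surviving $x$ by the factor $M=e^{(1+o(1))z}$. Since the degree of $h$ is about $z^2/(2\log z)$, we gain a factor $k^{1/2+o(1)}$ over the greedy exponent.

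Several ingredients come from earlier work. Restricting one digit per level is Ruzsa's method \cite{Ruzsa}. Younis \cite{Younis} observed that the number of levels needed is governed by the degree rather than by the multiplicity of the root. The idea of adding up monotone functions of the digits over several primes is Krachun's \cite{Krachun}. The set used at a single level is a variant of the Sperner-type construction of subsets of $\F_p^n$ with no nonzero difference in $\{0,1\}^n$; see the result of Alon discussed in \cite{Le}. Indeed, for $s=1$, Theorem \ref{thm:powers} amounts to a choice of $q$ and $R$ in \eqref{eq:Ruzsa}. The new step is to make a power of $k$ many primes available at once. We do this by giving each prime its own zero with its own multiplicity or, in Theorem \ref{thm:prog}, its own term of the progression.

We do not determine the best exponent in \eqref{eq:upper}: the only upper bound proved here is the one in Theorem \ref{thm:sharp}. A remark in Section \ref{sec:poly} shows that $3/2$ is the limit of our argument in one variable, and it is natural to ask whether \eqref{eq:upper} holds with $c_k=k^{-3/2+o(1)}$.

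\subsection*{Notation and conventions}
We write $[N]=\{1,\dots,N\}$. The letters $p,p',\ell$ denote primes, $v_p$ is the $p$-adic valuation, and $\tau$ is the divisor function. Implied constants are absolute unless a dependence is shown by a subscript. The notation $o(1)$ refers to $k\to\infty$, and these terms do not depend on $N$.

\section{The key digit estimates}

Throughout this section, $s\in\N$, $S$ is a nonempty finite set of primes larger than $s$, and $m_p\in\N$ for each $p\in S$. We put
\begin{equation}\label{eq:params}
M=\prod_{p\in S}p,\qquad \Delta=\prod_{p\in S}p^{m_p},\qquad K=(s|S|+1)\prod_{p\in S}\Bigl(1-\frac sp\Bigr)^{-1}.
\end{equation}
All of our sets come from the following lemma. Nontrivial partitions will be needed only for Theorem \ref{thm:prog}.

\begin{lem}\label{lem:digits}
Let $J\ge1$ and $t\ge2$ be integers, and let $\mathcal P_0,\dots,\mathcal P_{J-1}$ be partitions of $S$. Call $d\in\Z$ \emph{detected} if there are $0\le j<J$, a class $\mathcal C\in\mathcal P_j$, and integers $\eps_p\in\{0,\dots,s\}$ for $p\in\mathcal C$, such that
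\begin{equation}\label{eq:detected}
d\equiv\eps_p\,p^{m_pj}\pmod{p^{m_pj+1}}\quad\text{for all }p\in\mathcal C,\qquad\text{and}\qquad t\nmid\sum_{p\in\mathcal C}\eps_p.
\end{equation}
Then for every $N\in\N$ there is a set $A\subset[N]$ such that no element of $A-A$ is detected, and
\begin{equation}\label{eq:density}
\frac{|A|}N\ge t^{-(|\mathcal P_0|+\dots+|\mathcal P_{J-1}|)}\prod_{p\in S}\Bigl(1-\frac sp\Bigr)^J.
\end{equation}
\end{lem}

\begin{proof}
For $a\in\Z$, $p\in S$ and $0\le j<J$, let $\delta_{p,j}(a)\in\{0,\dots,p-1\}$ be the residue of $\lfloor a/p^{m_pj}\rfloor$ modulo $p$. These digits depend only on $a$ modulo $\Delta^J$. By the Chinese remainder theorem, they are independent and uniformly distributed when $a$ is uniform modulo $\Delta^J$. Hence the periodic set
\[
B_0=\{a\in\Z:\ \delta_{p,j}(a)\le p-1-s\ \text{ for all }p\in S,\ 0\le j<J\}
\]
has density $\prod_{p\in S}(1-s/p)^J$. Split $B_0$ according to the residues modulo $t$ of the sums
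\[
\sigma_{j,\mathcal C}(a)=\sum_{p\in\mathcal C}\delta_{p,j}(a)\qquad(0\le j<J,\ \mathcal C\in\mathcal P_j).
\]
Some part $B$ has density at least the right side of \eqref{eq:density}.

Suppose that $a,a+d\in B$ and that $d$ satisfies \eqref{eq:detected}. For $p\in\mathcal C$ we have $\delta_{p,j}(a+d)\equiv\delta_{p,j}(a)+\eps_p\pmod p$. Since $a\in B_0$, both sides lie in $\{0,\dots,p-1\}$, so they are equal. Thus
\[
\sigma_{j,\mathcal C}(a+d)-\sigma_{j,\mathcal C}(a)=\sum_{p\in\mathcal C}\eps_p\not\equiv0\pmod t,
\]
contrary to the choice of $B$. So no element of $B-B$ is detected. Averaging over $b$ modulo $\Delta^J$, we find a translate for which $A=(B+b)\cap[N]$ satisfies \eqref{eq:density}.
\end{proof}

Call an integer $d$ \textit{regular} if for every $p\in S$ there are integers $j_p\ge0$ and $1\le\eps_p\le s$ with
\[
d\equiv\eps_p\,p^{m_pj_p}\pmod{p^{m_pj_p+1}}.
\]
In that case $d\ne0$ and $v_p(d)=m_pj_p$. We call $\min_{p\in S}j_p$ the \textit{depth} of $d$. Multiplication by an integer congruent to $1$ modulo $M$ preserves both regularity and depth.

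\begin{cor}\label{cor:main}
Let $F\subset\Z$ consist of regular integers.
\begin{enumerate}
\item[(i)] For all $N\in\N$ we have $D(F,N)\ge K^{-1}N^{1-\log K/\log\Delta}$.
\item[(ii)] Suppose that $F=P(\Z^n)$ for a polynomial $P$, and that for some $\kappa>0$ we have $|P(x)|\gg_P\|x\|_\infty^\kappa$ for all but finitely many $x\in\Z^n$. Suppose also that, for each $J\geq 1$, the vectors $x$ for which $P(x)$ has depth at least $J$ are all congruent modulo $M^J$. Then
\[
D(P,N)\gg N^{1-\log K/(\kappa\log M)},
\]
with an implied constant independent of $N$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $N\ge2$. Apply Lemma \ref{lem:digits} with $t=s|S|+1$ and $\mathcal P_j=\{S\}$ for all $j$. A regular integer $d$ of depth $j<J$ satisfies \eqref{eq:detected} at level $j$. Indeed, the primes with $j_p>j$ contribute $0$ and the others contribute between $1$ and $s$, so the sum lies between $1$ and $t-1$. We obtain $A\subset[N]$ with $|A|\ge NK^{-J}$, such that every element of $(A-A)\cap F$ has depth at least $J$.

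For (i), take $J=\lceil\log N/\log\Delta\rceil$. An integer of depth at least $J$ is a nonzero multiple of $\Delta^J\ge N$, so $(A-A)\cap F$ is empty.

For (ii), take $J=\lceil\log N/(\kappa\log M)\rceil$. If $P(x)\in A-A$, then $\|x\|_\infty\ll_P N^{1/\kappa}\le M^J$, and $x$ lies in a prescribed class modulo $M^J$. Hence $(A-A)\cap F$ has at most $T$ elements, with $T$ independent of $N$. The graph on $A$ which joins two elements when they differ by an element of $F$ has maximum degree at most $2T$. It therefore has an independent set of size at least $|A|/(2T+1)$.
\end{proof}

In the next section we always take $s=1$ and $S=\{p:p\le z\}$. By Mertens' theorem and the prime number theorem, as $z\to\infty$ we then have
\begin{equation}\label{eq:PNT}
K\asymp z,\qquad\log M\sim z,\qquad\sum_{p\le z}(p-1)\sim\frac{z^2}{2\log z},\qquad\sum_{p\le z}(p-1)\log p\sim\frac{z^2}2.
\end{equation}

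\section{Completing the proofs of Theorems \ref{thm:one}, \ref{thm:several} and \ref{thm:sharp}}\label{sec:poly}

\subsection{One variable}
Let $z$ be the largest prime for which $k_0=\sum_{p\le z}(p-1)$ is at most $k$. By \eqref{eq:PNT}, $z\sim\sqrt{k\log k}$. Put $m_p=p-1$, $u_p(x)=(M/p)x+1$, and
\[
h(x)=(Mx+1)^{k-k_0}\prod_{p\le z}u_p(x)^{p-1}.
\]
This polynomial has degree $k$ and positive leading coefficient. Its root $-p/M$ lies in $\Z_p$, and in $\Z_\ell$ for all $\ell>z$. So $h$ has a root in every $\Z_\ell$, and is intersective. Every linear factor has the form $ax+1$ with $a\ge2$. Hence $h$ has no integer root, and $|h(x)|\ge|x|^k$ for $x\in\Z$.

Fix $x\in\Z$ and $p\le z$, and write $u_p(x)=p^{j_p}u$ with $p\nmid u$. All other linear factors of $h(x)$ are congruent to $1$ modulo $p$, and so is $u^{p-1}$. Therefore
\[
h(x)\equiv p^{(p-1)j_p}\pmod{p^{(p-1)j_p+1}},
\]
and $h(x)$ is regular. Its depth is at least $J$ exactly when $(M/p)x\equiv-1\pmod{p^J}$ for every $p\le z$. Since $p\nmid M/p$, these conditions determine $x$ modulo $M^J$.

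Corollary \ref{cor:main}(ii), with $\kappa=k$, now gives $D(h,N)\gg_k N^{1-\gamma_k}$, where by \eqref{eq:PNT}
\[
\gamma_k=\frac{\log K}{k\log M}\sim\frac{\log z}{kz}\sim\frac{\sqrt{\log k}}{2k^{3/2}}.
\]
This proves Theorem \ref{thm:one}.\hfill\qedsymbol

\begin{rmk}
No other polynomial in one variable does essentially better in this argument. Suppose that $h$ is intersective of degree $k$, and that its nonzero values are regular with $s=1$, for some $S$ and $(m_p)$. Given $p\in S$, let $\xi\in\Z_p$ be a root of $h$, of multiplicity $\mu$. If $x=\xi+p^ju$ with $u$ a unit and $j$ large, then $v_p(h(x))-\mu j$ is constant, and the lowest nonzero digit of $h(x)$ is a constant multiple of $u^\mu$ modulo $p$. So $p-1\mid\mu$ and $m_p\mid\mu$. The roots of $h$ have at most $\sqrt{2k}$ distinct multiplicities, and each multiplicity has $k^{o(1)}$ divisors. Thus $\log M\le k^{1/2+o(1)}$ and $\log\Delta\le k\log M$, so both losses in Corollary \ref{cor:main} are at least $k^{-3/2-o(1)}$.
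\end{rmk}

\subsection{Several variables}
In $n$ variables we place the zeros on a grid, which makes room for more primes at a given degree. Let $n\ge1$ and $r\ge2$. Let $S$ consist of the first $r^n$ primes, and let $z$ be the largest of them. Put
\[
m_p=n(p-1),\qquad E=2nz,\qquad e_p=(M/p)^{p-1}.
\]
Then $E>m_p$, and $e_p$ is congruent to $1$ modulo $p$ and to $0$ modulo the other primes of $S$. Fix a bijection $p\mapsto(b_1(p),\dots,b_n(p))$ from $S$ to $[r]^n$. For $i\in[n]$ and $b\in[r]$, define
\[
L_{i,b}(x)=1+x_i\prod_{\substack{p\in S\\ b_i(p)\ne b}}p,\qquad Q_i=\prod_{b=1}^rL_{i,b},\qquad u_{p,i}=L_{i,b_i(p)}.
\]
The coefficient of $x_i$ in $L_{i,b}$ is at least $2$, so $L_{i,b}$ has no zero in $\Z^n$. This coefficient is divisible by $p\in S$ exactly when $b\ne b_i(p)$.

For each $p\in S$, choose an integral form $\Phi_p$ of degree $n$ in $n$ variables whose only zero modulo $p$ is the trivial one. A lift of the norm form of $\F_{p^n}$ over $\F_p$ will do. Set
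\[
T_p=\Phi_p(u_{p,1},\dots,u_{p,n})^{p-1}\prod_{i=1}^n\ \prod_{b\ne b_i(p)}L_{i,b}^E,
\]
so that $\deg T_p=n(p-1)+n(r-1)E<nrE$. For $x\in\Z^n$, put $j_p(x)=\min_iv_p(u_{p,i}(x))$.

\begin{lem}\label{lem:local}
Let $x\in\Z^n$, $p\in S$ and $j=j_p(x)$. Then
\begin{enumerate}
\item[(i)] $T_p(x)\equiv p^{m_pj}\pmod{p^{m_pj+1}}$;
\item[(ii)] $p^{m_pj}$ divides $Q_i(x)^E$ for all $i$, and divides $T_{p'}(x)$ for all $p'\in S\setminus\{p\}$.
\end{enumerate}
Moreover, for every prime $\ell$, the polynomials $T_{p'}$ $(p'\in S)$ and $Q_i$ $(i\in[n])$ have a common zero in $\Z_\ell^n$.
\end{lem}

\begin{proof}
Write $(u_{p,1}(x),\dots,u_{p,n}(x))=p^ju$ with $u\not\equiv0\pmod p$. The first factor of $T_p(x)$ equals $p^{m_pj}\Phi_p(u)^{p-1}$, and $\Phi_p(u)^{p-1}\equiv1\pmod p$. The other factors are congruent to $1$ modulo $p$. This gives (i).

If $p'\ne p$, then $b_i(p')\ne b_i(p)$ for some $i$, and so the polynomial $u_{p,i}^E$ divides $T_{p'}$. Also, $u_{p,i}$ divides $Q_i$ for every $i$. As $E>m_p$, this gives (ii).

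The same divisibilities, together with $\Phi_p(0)=0$, show that all the $T_{p'}$ and $Q_i$ vanish at the rational point where $u_{p,1}=\dots=u_{p,n}=0$. This point lies in $\Z_p^n$, and in $\Z_\ell^n$ for all $\ell\notin S$. Letting $p$ vary proves the last assertion.
\end{proof}

To prove Theorem \ref{thm:several}, let $\kappa=nrE=2n^2rz$. Since $z\asymp_nr^n\log r$, we have $\kappa\asymp_nr^{n+1}\log r$. Choose $r$ as large as possible subject to $\kappa\le k$. Then
\[
\kappa\asymp_nk,\qquad r\asymp_n(k/\log k)^{1/(n+1)}.
\]
Define
\[
P_0=\sum_{p\in S}e_pT_p+M\sum_{i=1}^nQ_i^{nE},\qquad P=(Mx_1+1)^{k-\kappa}P_0.
\]
The part of $P_0$ of highest degree is a combination of $x_1^\kappa,\dots,x_n^\kappa$ with positive coefficients, and $\kappa$ is even. So $P$ has degree $k$, and $|P(x)|\ge|P_0(x)|\gg_P\|x\|_\infty^\kappa$ for all but finitely many $x\in\Z^n$. By Lemma \ref{lem:local}, $P$ is intersective and
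\[
P(x)\equiv p^{m_pj_p(x)}\pmod{p^{m_pj_p(x)+1}}\qquad(p\in S).
\]
Thus $P(x)$ is regular. Its depth is at least $J$ exactly when $p^J\mid u_{p,i}(x)$ for all $p$ and $i$, and this determines $x$ modulo $M^J$. Corollary \ref{cor:main}(ii) applies, and by \eqref{eq:PNT} the loss in the exponent is
\[
\frac{\log K}{\kappa\log M}\ll_n\frac{\log z}{kz}\ll_n\frac1{kr^n}\ll_n\frac1k\Bigl(\frac{\log k}k\Bigr)^{\frac n{n+1}}.
\]
This proves Theorem \ref{thm:several}.\hfill\qedsymbol

\subsection{Polynomials with saving $k^{-2+o(1)}$}
Keep the notation of Lemma \ref{lem:local}, now with $r=2$ and $n$ large. Introduce further variables $y=(y_p)_{p\in S}$ and $w=(w_1,w_2)$, and let
\[
P(x,y,w)=\sum_{p\in S}(e_p+My_p)\,T_p(x)+Mw_1Q_1(x)^E+Mw_2Q_2(x)^E.
\]
Its degree is $k=n(z-1)+nE+1\asymp n^2z$. Since $z\asymp n2^n$, we have $n\asymp\log z\asymp\log k$, and \eqref{eq:PNT} gives
\begin{equation}\label{eq:Delta}
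\log K\asymp\log k,\qquad\log\Delta\asymp nz^2\asymp\frac{k^2}{(\log k)^3}.
\end{equation}
By Lemma \ref{lem:local}, $P$ is intersective and all its values are regular. The lower bound in Theorem \ref{thm:sharp} follows from Corollary \ref{cor:main}(i) and \eqref{eq:Delta}.

For the upper bound, we claim that for every $j\ge0$ there is a multiple $d_j$ of $\Delta^j$ such that
\begin{equation}\label{eq:class}
\text{every integer congruent to $d_j$ modulo $M\Delta^j$ is a value of $P$.}
\end{equation}
By the Chinese remainder theorem, there is $x\in\Z^n$ with $u_{p,i}(x)\equiv p^j\pmod{p^{j+1}}$ for all $p\in S$ and $i\in[n]$. The nonzero integer $Q_1(x)$ depends only on $x_1$. Having chosen $x_1$, we may therefore also require that $x_2$ be divisible by every prime $\ell\notin S$ which divides $Q_1(x)$. Then $Q_2(x)\equiv1\pmod\ell$ for these primes. Hence the greatest common divisor of $Q_1(x)^E$, $Q_2(x)^E$ and the $T_p(x)$ has no prime factor outside $S$. Since $j_p(x)=j$ for all $p\in S$, Lemma \ref{lem:local} shows that it equals $\Delta^j$. Varying $y$ and $w$, we obtain \eqref{eq:class} with $d_j=P(x,0,0)$.

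Now let $J=\lfloor\log N/\log\Delta\rfloor$. For each $I\subset\{0,\dots,J-1\}$, let $\beta_I\in[0,\Delta^J)$ be the residue of $\sum_{j\in I}d_j$ modulo $\Delta^J$. Suppose that $I\ne I'$, and let $j$ be the least element of their symmetric difference. As $M\Delta^j$ divides $\Delta^{j+1}$, we have
\[
\beta_I-\beta_{I'}\equiv\pm d_j\pmod{M\Delta^j}.
\]
By \eqref{eq:class}, one of $\pm(\beta_I-\beta_{I'})$ is a value of $P$, and every value of $P$ is nonzero. So if $A\subset[N]$ and $A-A$ contains no nonzero value of $P$, then the $2^J$ translates $A+\beta_I$ are disjoint subsets of $[2N]$. It follows that
\[
|A|\le2^{1-J}N\le4N^{1-\log2/\log\Delta}.
\]
In view of \eqref{eq:Delta}, this proves Theorem \ref{thm:sharp}.\hfill\qedsymbol

\section{Progressions and sums of powers}

\subsection{Proof of Theorem \ref{thm:prog}}
Here the prime $p$ will act through the difference $y^{p-1}$. This difference need not have lowest nonzero digit $1$ at the other primes, so we must arrange that it leaves their digits unchanged at the relevant level.

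We use Titchmarsh's bound $\sum_{p\le X}\tau(p-1)\ll X$ from \cite{Titchmarsh}. There are $\gg k/\log k$ primes with $k/2<p-1\le k$. Hence, for a suitable absolute constant $C_0$, the set
\[
S=\{p:\ k/2<p-1\le k,\ \ \tau(p-1)\le C_0\log k\}
\]
contains at least half of them, and so $\log M\gg k$. Put $m_p=p-1$ and $s=1$, assume that $N\ge2$, and let
\[
J=\Bigl\lceil\frac{2\log N}{k\log M}\Bigr\rceil.
\]

For $0\le j<J$, form a directed graph on $S$ with an arc $p\to p'$ whenever $p\ne p'$ and $m_p\mid m_{p'}j$. Let $\nu(j)$ be the number of $a\in[k]$ dividing $j$. If $p\to p'$, then $m_p$ is the product of a divisor of $m_{p'}$ and a divisor $a\le k$ of $j$. So every in-degree is at most $C_0\nu(j)\log k$. Every nonempty induced subgraph therefore has a vertex with at most $2C_0\nu(j)\log k$ neighbours. Greedy colouring now gives a partition $\mathcal P_j$ of $S$, with no arc inside any class, such that $|\mathcal P_j|\le2C_0\nu(j)\log k+1$. Since
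\[
\sum_{0\le j<J}\nu(j)=\sum_{a\le k}\lceil J/a\rceil\le J(1+\log k)+k,
\]
we have $\sum_j|\mathcal P_j|\ll J(\log k)^2+k\log k$. Also, $\prod_{p\in S}(1-1/p)\ge\prod_{k/2<m\le k}\frac m{m+1}\ge\frac12$. Lemma \ref{lem:digits}, with $t=2$, provides $A\subset[N]$ with no detected difference and
\[
|A|\gg_kN\exp\bigl(-O(J(\log k)^2)\bigr)\gg_kN^{1-O((\log k)^2/k^2)}.
\]

Suppose that $y\ne0$ and $y,y^2,\dots,y^k\in A-A$. Choose $p\in S$ minimizing $v_p(y)/m_p$, and put $j=v_p(y)$. Then
\begin{equation}\label{eq:ratio}
m_p\,v_{p'}(y)\ge m_{p'}\,j\qquad\text{for all }p'\in S.
\end{equation}
In particular $v_{p'}(y)\ge j/2$ for all $p'\in S$. Hence $M^{j/2}\le|y|<N^{1/k}$, and so $j<J$.

Let $\mathcal C\in\mathcal P_j$ be the class of $p$, and let $d=y^{m_p}\in A-A$. By Fermat's little theorem, $d\equiv p^{m_pj}\pmod{p^{m_pj+1}}$. For $p'\in\mathcal C\setminus\{p\}$, equality in \eqref{eq:ratio} would give an arc $p\to p'$, so $v_{p'}(d)\ge m_{p'}j+1$. Thus $d$ satisfies \eqref{eq:detected} with $\eps_p=1$ and all other $\eps_{p'}=0$. This contradicts the choice of $A$, and proves Theorem \ref{thm:prog}.\hfill\qedsymbol

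\subsection{Proof of Theorem \ref{thm:powers}}
Let $S=\{p>2s:\ p-1\mid k\}$ and $m_p=k$. Then $g=|S|$ satisfies $g\ge\omega^*(k)-2s\ge\omega^*(k)/2$. Let $d=a_1^k+\dots+a_s^k\in\Aks$ and $p\in S$. If $j=\min_iv_p(a_i)$, and this minimum is attained for exactly $\eps_p$ indices $i$, then $d\equiv\eps_p\,p^{kj}\pmod{p^{kj+1}}$. So every element of $\Aks$ is regular.

The $i$-th smallest prime of $S$ is at least $i+1$. Using also $-\log(1-s/p)\le2s/p$ for $p>2s$, we get
\[
\log K\le\log(sg+1)+2s\sum_{p\in S}\frac1p\le3s\log(g+1),\qquad\log\Delta\ge k\log\bigl((g+1)!\bigr)\ge\frac{kg}2\log(g+1).
\]
Hence $\log K/\log\Delta\le6s/(kg)\le12s/(k\,\omega^*(k))$, and Corollary \ref{cor:main}(i) completes the proof.\hfill\qedsymbol

\end{document}
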